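\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\bS{\mathbf S}\def\bN{\mathbf N}\def\R{\mathbb R}\def\SS{\mathbb S}
\def\p{\partial}\def\ve{\varepsilon}\def\la{\lambda}\def\om{\omega}
\def\ls{\lesssim}\def\gt{\gtrsim}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global existence and scattering for 2-D wave maps with small $H^2$ data outside non-trapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Yin and Yuan [arXiv:2501.18646] solved the Dirichlet problem for 2-D wave maps globally outside a star-shaped obstacle, for compactly supported data that are small in $H^{85}\times H^{84}$. We prove global existence and scattering outside any non-trapping obstacle, for data that are small in $H^2\times(H^1\cap L^{4/3})$. No support condition, weight or symmetry is needed. For compactly supported regular data we also extend their theorem, with all its null forms, to non-trapping obstacles, and we improve each of its four decay estimates.
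\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cO\subset\R^2$ be a compact obstacle with smooth boundary and connected complement $\cK$. After a translation and a dilation, the origin is interior to $\cO$ and $\cO\subset\{|x|<1/2\}$. We call $\cO$ \emph{non-trapping} if the generalized reflected rays of \cite{MS} leave any given disc within a uniformly bounded time. Star-shaped obstacles are examples.

Consider a wave map from $\R\times\cK$ into a Riemannian manifold which sends $\R\times\p\cK$ to one point. In normal coordinates at this point it solves a problem of the form
\begin{equation}\label{NLW}
\left\{\begin{aligned}
&\Box u^I=F^I(u):=\sum_{K,L=1}^M\ \sum_{\cQ\in\{Q_0,Q_{\alpha\beta}\}}A^{\cQ}_{IKL}(u)\,\cQ(u^K,u^L),\qquad 1\le I\le M,\\
&u|_{\p\cK}=0,\qquad (u,\p_tu)(0,\cdot)=(\ve u_0,\ve u_1).
\end{aligned}\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, $Q_0(f,g)=\p_tf\p_tg-\nabla f\cdot\nabla g$, $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$, and the $A^{\cQ}_{IKL}$ are smooth and vanish at $u=0$. For wave maps only $Q_0$ occurs. The system studied in \cite{HYY} is \eqref{NLW} with linear $A^{\cQ}_{IKL}$.

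\begin{theorem}\label{thm1}
Let $\cO$ be non-trapping and suppose that only $Q_0$ occurs in \eqref{NLW}. There are $\ve_0,C>0$ with the following property. If $\ve\le\ve_0$, $u_0,u_1\in H^1_0(\cK)$ and
\begin{equation}\label{data}
\|u_0\|_{H^2(\cK)}+\|u_1\|_{H^1(\cK)}+\|u_1\|_{L^{4/3}(\cK)}\le1,
\end{equation}
then \eqref{NLW} has a solution $u\in C(\R,H^2\cap H_0^1)\cap C^1(\R,H_0^1)$ with
\begin{equation}\label{bounds}
\|\p u\|_{L^\infty H^1(\cK)}+\|(u,\p u)\|_{L^4L^\infty(\cK)}+\|u\|_{L^2H^2(\cK_2)}\le C\ve,
\end{equation}
where $\cK_R=\cK\cap\{|x|<R\}$. It is the only solution in this class with $\p u\in L^2_{\rm loc}L^\infty$. Moreover, there are finite energy solutions $u_\pm$ of $\Box u_\pm=0$ on $\R^{1+2}$ such that
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\|\p(u-u_\pm)(t)\|_{L^2(\cK)}=0.
\end{equation}
\end{theorem}

For the second result put $Z=\{\p,\Omega\}$, $\Omega=x_1\p_2-x_2\p_1$, $\bar\p_i=\p_i+\frac{x_i}{|x|}\p_t$ and
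\[
\gamma(s)=(1+|s|)^{-1}\ln^{-2}(2+|s|).
\]

\begin{theorem}\label{thm2}
Let $\cO$ be non-trapping, allow all the null forms in \eqref{NLW}, and let $N\ge22$, $k=2N-22$, $M_0\ge2$. There are $\ve_0,C>0$ with the following property. Suppose that $\ve\le\ve_0$, that $u_0,u_1$ vanish for $|x|\ge M_0$, that $\|u_0\|_{H^{2N+1}}+\|u_1\|_{H^{2N}}\le1$, and that the functions $\p_t^ju(0,\cdot)$, $j\le2N$, computed from \eqref{NLW} vanish on $\p\cK$. Then \eqref{NLW} has a solution $u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\cK))$, and for $|a|\le k$ and $R>1$,
\begin{subequations}\label{decay}
\begin{align}
|\p Z^au|&\le C\ve\w{x}^{-1/2}\gamma(t-|x|),\label{da}\\
|\bar\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t+|x|}^{-1},\label{db}\\
|Z^au|&\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-1/2},\label{dc}\\
\|\p^au(t)\|_{L^2(\cK_R)}&\le C_R\,\ve\,\gamma(t).\label{dd}
\end{align}
\end{subequations}
\end{theorem}

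\begin{remark}
Theorem \ref{thm2} contains Theorem 1.1 of \cite{HYY}. There $\cO$ is star-shaped, $N\ge42$, and the four rates are
\[
\w{x}^{-1/2}\w{t-|x|}^{-1},\quad \w{x}^{-1/2}\w{t+|x|}^{-0.999},\quad \w{t+|x|}^{-0.499},\quad (1+t)^{-1}.
\]
The rate \eqref{dc} is that of free waves, and \eqref{dd} is that of the linear Dirichlet problem.
\end{remark}

\begin{remark}
The $L^{4/3}$ norm cannot simply be deleted from \eqref{data}. The equation $\Box u=\frac{2u}{1+u^2}Q_0(u,u)$ says that $\Box\arctan u=0$. The norm of $|\xi|^{-1}\sin(T|\xi|)$ in $L^2(|\xi|\le1)$ is unbounded in $T$. Hence for each $\ve$ there is $u_1\in C_c^\infty$ with $\|u_1\|_{H^1}\le1$ such that the free wave with data $(0,\ve u_1)$ exceeds $\pi/2$ somewhere. If $u_1$ is placed far from $\cO$, then $u$ blows up.
\end{remark}

\begin{remark}
Theorem \ref{thm1} does not cover the forms $Q_{\alpha\beta}$, and it does not reach the scaling-critical regularity.
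\end{remark}

We turn to earlier work. Without an obstacle, small 2-D wave maps are global at critical regularity by Tataru \cite{Tataru} and Tao \cite{Tao}. Candy and Herr \cite{CH} gave another proof of Tataru's theorem, and Wong \cite{Wong} studied the decay of localized solutions. In planar exterior domains, Kubo \cite{Kubo} treated cubic null nonlinearities depending only on $\p u$, and \cite{HYY} treated \eqref{NLW}. Quadratic quasilinear equations are studied in \cite{HYY24,DHY,HY26} and, with the Neumann condition, in \cite{HYY26}. Like \cite{HYY}, the theorems of \cite{HYY24,HY26} require a star-shaped obstacle and compactly supported data of high regularity, and they give the local decay rate $(1+t)^{-1}$ for the nonlinear solution. We know of no earlier global result for 2-D exterior wave maps without symmetry in unweighted spaces.

We now describe the proofs. The data in Theorem \ref{thm1} give no pointwise decay rate, so the vector field method is not available. As in Smith--Sogge \cite{SS}, Burq \cite{Burq} and \cite{HMSSZ}, we use local energy decay to replace the obstacle by a source that is $L^2$ in time and compactly supported in space. In two dimensions this leads to the space $\dot H^{1/2}$ at low frequency, as observed in \cite{HMSSZ}. The Christ--Kiselev lemma \cite{CK}, used at this point in those papers, does not apply to the $L^2$ bilinear estimates needed here.

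We therefore build the solution from free waves multiplied by cutoffs of three kinds. Cutoffs in time give the $U^2$ atoms of Koch and Tataru \cite{KT}, used for wave maps in \cite{CH}. Cutoffs along null planes, together with the plane wave argument in Lemma \ref{lem:mult}, are a form of Tataru's null frame method \cite{Tataru}. Conic cutoffs in space describe the wave emitted by the obstacle (Lemma \ref{lem:compact}). The main point is that all three kinds act boundedly on the same weighted $L^2$ spaces in frequency (Lemma \ref{lem:cutoff}). The cubic estimate then has to be proved only for free waves.

For Theorem \ref{thm2} we follow the order of the energy estimates in \cite{HYY}, and the treatment of $\bar\p$ in \cite{Kubo,HYY}. The better rates come from subtracting the total mass of the source before applying local energy decay.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
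\item $\p=(\p_t,\nabla)$, $r=|x|$, $\w{x}=(1+|x|^2)^{1/2}$, $u[t]=(u,\p_tu)(t)$ and $\cH=H^2\times H^1$. In $L^pL^q$ the first norm is in $t\in\R$. A plain $L^2$ norm is taken in all variables.
\item $\chi_{[a,b]}$ is a smooth function with values in $[0,1]$, equal to $0$ below $a$ and to $1$ above $b$. We set $\chi=\chi_{[1,2]}(|x|)$, $\chi_0=\chi_{[1/2,1]}(|x|)$ and $\psi(s)=1-\chi_{[1,2]}(|s|)$.
\item $\zeta=(\tau,\xi)$ is dual to $(t,x)$, and the spectrum of $\phi$ is the support of $\hat\phi$. We set $q=\tau^2-|\xi|^2$, $m=\big||\tau|-|\xi|\big|$, and $\sigma_\om=\tau+\xi\cdot\om$ for $\om\in\SS^1$.
\item $\|\phi\|_{X^{\alpha,\beta}}=\||\xi|^\alpha m^\beta\hat\phi\|_{L^2}$ and $X=X^{-1/8,-2/5}$.
\item $\la,\mu,\nu,D$ range over $2^{\mathbb Z}$, and $P_\la$ has symbol $\psi(|\xi|/\la)-\psi(2|\xi|/\la)$. We write $\mu\ll\nu$ for $\mu\le2^{-10}\nu$.
\end{itemize}

Section 2 collects known estimates and defines the function spaces. Section 3 contains the estimates on $\R^{1+2}$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

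\section{Preliminaries and function spaces}

\subsection{Local energy decay, Strichartz estimates and bilinear estimates}

The non-trapping assumption is used only through the following lemma.

\begin{lemma}[Local energy decay]\label{lem:LED}
Let $\Box w=0$ in $\R\times\cK$ and $w|_{\p\cK}=0$, with $w[0]$ supported in $|x|\le2$. Then for $R>1$ and $j=1,2$,
\[
\|w[t]\|_{H^j\times H^{j-1}(\cK_R)}\le C_R\gamma(t)\|w[0]\|_{H^j\times H^{j-1}},
\]
where $w[0]\in H_0^1\times L^2$ if $j=1$, and $w[0]\in(H^2\cap H_0^1)\times H_0^1$ if $j=2$.
\end{lemma}
\begin{proof}
The case $j=1$ is the theorem of Vainberg \cite{V} combined with \cite{MS}; see \cite[Section 1]{HMSSZ}. For $j=2$, apply it also to $\p_tw$ and use elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:BSS}
If $\Box w=0$ in $\R\times\cK_4$ with Dirichlet conditions on $\p\cK_4$, and $w[0]\in(H^2\cap H_0^1)\times H_0^1$, then $\|\p w\|_{L^8([0,4],L^\infty)}\ls\|w[0]\|_{\cH}$.
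\end{lemma}
\begin{proof}
Theorem 1.1 of \cite{BSS} gives $\|w\|_{L^8([0,4]\times\cK_4)}\ls\|w[0]\|_{H^{5/8}\times H^{-3/8}}$. Let $\|w[0]\|_\cH=1$, and let $w_\la$ be the spectral projection of $w$ to $\la\le\sqrt{-\Delta}<2\la$. It vanishes unless $\la\gt1$. For $f=w_\la$ or $f=\la^{-1}\p_tw_\la$, apply the estimate to $f$ and $\Delta f$. By elliptic regularity, $\|f\|_{L^8L^8}+\la^{-2}\|f\|_{L^8W^{2,8}}\ls\la^{5/8-2}$. The Gagliardo--Nirenberg inequality gives $\|\p w_\la\|_{L^8L^\infty}\ls\la^{5/4+5/8-2}=\la^{-1/8}$, which is summable.
\end{proof}

A \emph{free wave} is a function $v=e^{it|\nabla|}\phi_++e^{-it|\nabla|}\phi_-$ on $\R^{1+2}$, and $\|v\|_*^2=\sum_\pm\|\phi_\pm\|_{L^2}^2$. It has \emph{frequency $\la$} if $\hat\phi_\pm$ are supported in $\la/8\le|\xi|\le8\la$. Polar coordinates in $\xi$ give
\begin{equation}\label{plane}
v=\int_{\SS^1}f_\om(t-x\cdot\om)\,d\om,\qquad \int_{\SS^1}\|f_\om\|_{L^2(\R)}^2d\om\approx\sum_\pm\|\phi_\pm\|_{\dot H^{1/2}}^2 .
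\end{equation}
If $v$ has frequency $\la$, then $\hat f_\om(\rho)$ is supported in $|\rho|\approx\la$.

\begin{lemma}\label{lem:free}
Let $v,w$ be free waves of frequencies $\mu,\la$, and let $B$ be a disc of radius $R$. Then
\begin{gather}
\|v\|_{L^\infty L^2}+\mu^{-3/8}\|v\|_{L^8L^4}+\mu^{-3/4}\|v\|_{L^4L^\infty}\ls\|v\|_*,\label{str}\\
\|v\|_{L^2(\R\times B)}\ls R^{1/2}\min\{1,\mu R\}^{1/2}\|v\|_*,\label{le}\\
\|vw\|_{X^{\alpha,1/3}}\ls\mu^{5/6}\la^{\alpha}\|v\|_*\|w\|_*,\qquad\alpha\in\{0,-1/8\}.\label{bil}
\end{gather}
The bound $R^{1/2}\|v\|_*$ in \eqref{le} holds for every free wave.
\end{lemma}
\begin{proof}
\eqref{str} is the frequency localized Strichartz estimate \cite{KeelTao}. By \eqref{plane}, $\|v(\cdot,x)\|_{L^2}\ls\mu^{1/2}\|v\|_*$ for each $x$. If $\xi_1\ge|\xi|/2$ on the spectrum of $v$, Plancherel's theorem in $(t,x_2)$ gives $\|v\|_{L^\infty_{x_1}L^2_{t,x_2}}\ls\|v\|_*$. These two bounds and a finite angular partition give \eqref{le}. Finally, \eqref{bil} follows from
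\[
\|vw\|_{X^{\alpha,\beta}}\ls\big\||\nabla|^{\beta+1/2}v\big\|_*\big\||\nabla|^\alpha w\big\|_*\qquad(\beta>1/4,\ -1/2<\alpha\le0,\ \alpha+\beta>0),
\]
which is a case of the theorem of Foschi and Klainerman \cite[Theorem 1.1]{FK}.
\end{proof}

\subsection{Admissible cutoffs and function spaces}

A finite family $(\theta_j)$ of functions on $\R^{1+2}$ is \emph{admissible} if it is of one of the following types:
\begin{itemize}
\item[(i)] $\theta_j=1_{I_j}(t)$, with disjoint intervals $I_j$;
\item[(ii)] the single function $1_{\{t-x\cdot\om>c\}}$, with $\om\in\SS^1$ and $c\in\R$;
\item[(iii)] a single function $\theta(x)$ with $|\p_x^a\theta|\le|x-x_0|^{-|a|}$ for $|a|\le3$ and some $x_0$.
\end{itemize}
In each case $\sum|\theta_j|^2\le1$.

When working with one direction $\om$, we rotate it to $(1,0)$ and use the coordinates $(s,x)$, $s=t-x_1$. The dual variables are $(\tau,\sigma,\xi_2)$ with $\sigma=\sigma_\om$. For $\sigma\ne0$ put $z=\sigma+i\xi_2$ and $\tau_*=|z|^2/(2\sigma)$. Then
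\begin{equation}\label{null}
q=2\sigma(\tau-\tau_*),\qquad|\xi|=|\tau-z|,\qquad|\tau_*-z|=|\tau_*|\ge|z|/2 .
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $0<\beta<1/2$ and $0\le\beta-\alpha<1/2$. For admissible $(\theta_j)$ and $\phi_j,G\in L^2$,
\[
\Big\|\sum\theta_j\phi_j\Big\|_{X^{\alpha,\beta}}^2\ls\sum\|\phi_j\|^2_{X^{\alpha,\beta}},\qquad
\sum\|\theta_jG\|^2_{X^{-\alpha,-\beta}}\ls\|G\|^2_{X^{-\alpha,-\beta}}.
\]
\end{lemma}
\begin{proof}
The second estimate is dual to the first, which we now prove.

\emph{Type (i).} For functions $h_j$ on $\R$, the double integral formula for the $\dot H^\beta$ norm and Hardy's inequality give
\[
\Big\|\sum1_{I_j}h_j\Big\|_{\dot H^\beta}^2\ls\sum\Big(\|h_j\|_{\dot H^\beta}^2+\int_{I_j}\frac{|h_j|^2\,dt}{{\rm dist}(t,\p I_j)^{2\beta}}\Big)\ls\sum\|h_j\|^2_{\dot H^\beta}.
\]
Split $\phi_j$ into its parts with $\pm\tau>0$, and apply this for fixed $\xi$ after multiplication by $e^{\mp it|\xi|}$. This suffices because $m\le|\tau\mp|\xi||$, with equality for $\pm\tau>0$.

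\emph{Types (ii) and (iii).} Up to a modulation, a cutoff of type (ii) acts on $\hat\phi$ as a Riesz projection in $\tau$, with $z$ fixed. A cutoff of type (iii) acts as a Mikhlin operator in $\xi$, with $\tau$ fixed. Such operators are bounded on $L^2$ with a Muckenhoupt $A_2$ weight, and a quotient of two $A_1$ weights is an $A_2$ weight \cite[Chapter V]{Stein}. Now
\[
|\xi|^{2\alpha}m^{2\beta}=|\xi|^{-2(\beta-\alpha)}\big/(|\xi|m)^{-2\beta}.
\]
For $0\le b<1$, the weights $|\tau-z|^{-b}$ on $\R$ and $|\xi|^{-b}$ on $\R^2$ are $A_1$, uniformly in $z\in\mathbb C$. It remains to show that $(|\xi|m)^{-b}$ is uniformly $A_1$ in both settings.

Fix $z$. We have $|\tau|+|\xi|\approx|\xi|+|z|$, so by \eqref{null},
\[
\frac{|\sigma|}{|\xi|m}\approx\frac{|\xi|+|z|}{|\xi||\tau-\tau_*|}\approx\frac1{|\tau-\tau_*|}+\frac{|z|}{|\tau_*|}\,\frac1{|\tau-z|}.
\]
The last step uses $|z|\le2|\tau_*|$, together with $|\tau_*|\le|\xi|+|\tau-\tau_*|$ in one direction and $|\tau-\tau_*|\le|\xi|+|\tau_*|$ in the other. Thus $(|\xi|m)^{-b}$ is comparable to a sum of two $A_1$ weights.

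Fix $\tau$, and consider a disc with centre $\xi_0$ and radius $R$. Integration in polar coordinates shows that the mean of $(|\xi|m)^{-b}$ over the disc is
\[
\ls\big(|\xi_0|(R+m(\tau,\xi_0))\big)^{-b}\ \text{ if }R\le|\xi_0|/2,\qquad \ls\big(R(R+|\tau|)\big)^{-b}\ \text{ otherwise}.
\]
In both cases the infimum over the disc is bounded below by a multiple of the same quantity.
\end{proof}

A \emph{$\la$-atom} is a function $\sum\theta_jv_j$, where $(\theta_j)$ is admissible and the $v_j$ are free waves of frequency $\la$ with $\sum\|v_j\|_*^2\le1$. Let $\cA_\la$ be the space whose unit ball is the weak-$*$ closed convex hull of the $\la$-atoms in $L^\infty L^2$. For functions with spectrum in $\la/4\le|\xi|\le4\la$ define
\[
\|U\|_{\cF_\la}=\|U\|_{\cA_\la}+\la^{-1}\|\p_tU\|_{\cA_\la},\qquad \|F\|_{\cN_\la}=\inf\{\|U\|_{\cF_\la}:\Box U=F\}.
\]
The three unit balls are convex, translation invariant and weakly compact in $\mathcal S'$. Hence these are Banach spaces, Minkowski's integral inequality holds in them, and convolution with an $L^1$ kernel is bounded. Also, the product estimates below need only be checked on atoms.

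An atom is bounded pointwise by $(\sum|v_j|^2)^{1/2}$. So \eqref{str} and \eqref{le} hold with $\|v\|_{\cA_\mu}$ in place of $\|v\|_*$. Applying Lemma \ref{lem:cutoff} twice extends \eqref{bil} to $\cA_\mu\times\cA_\la$. (A product of two free waves has an integrable Fourier transform; truncate its height to get an $L^2$ function, and pass to the limit.)

Finally, for $U\in L^\infty L^4$ and $F\in L^2H^1$ define
\begin{align*}
\|U\|_{\bS}&=\Big(\sum_\la(\la^{1/2}+\la^2)^2\|P_\la U\|_{\cF_\la}^2\Big)^{1/2}+\|\Box U\|_{L^2H^1},\\
\|F\|_{\bN}&=\sum_{\la\le1}\la^{1/2}\|P_\la F\|_{\cN_\la}+\Big(\sum_{\la>1}\la^4\|P_\la F\|^2_{\cN_\la}\Big)^{1/2}+\|F\|_{L^2H^1}.
\end{align*}
By \eqref{str} and Sobolev embedding,
\begin{equation}\label{emb}
\|U\|_{L^\infty(L^4\cap L^\infty)}+\|\p U\|_{L^\infty H^1}+\|(U,\p U)\|_{L^4L^\infty}\ls\|U\|_\bS .
\end{equation}
Two solutions with the same source differ by a free wave. So for $\Box U\in L^2$,
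\begin{equation}\label{energy}
\|P_\la U\|_{\cF_\la}\ls\|P_\la U(0)\|_{L^2}+\la^{-1}\|P_\la\p_tU(0)\|_{L^2}+\|P_\la\Box U\|_{\cN_\la}.
\end{equation}

\section{Estimates in the whole space}

\subsection{Estimates on the linear equation}

\begin{lemma}
Let $F$ have spectrum in $\la/2\le|\xi|\le2\la$, and let $d>0$. Then
\begin{align}
\|F\|_{\cN_\la}&\ls\min\{\la^{-1}\|F\|_{L^1L^2},\ \la^{-1/4}\|F\|_{L^{4/3}L^1}\},\label{N1}\\
\|F\|_{\cN_\la}&\ls\la^{-1}d^{1/p-1}\|F\|_{L^pL^2}&&\text{if $1<p\le2$ and $m\ge d$,}\label{N2}\\
\|F\|_{\cN_\la}&\ls(\la d)^{-1/2}\|F\|_{L^1_sL^2_x}&&\text{if $|\sigma_\om|\ge d$.}\label{N3}
\end{align}
The conditions on $m$ and $\sigma_\om$ refer to the spectrum of $F$, and $s=t-x\cdot\om$.
\end{lemma}
\begin{proof}
If $y_\pm'=e^{\mp it|\nabla|}F$, then $U=(2i|\nabla|)^{-1}\sum_\pm\pm e^{\pm it|\nabla|}y_\pm$ solves $\Box U=F$, and $\p_tU=\frac12\sum_\pm e^{\pm it|\nabla|}y_\pm$. For \eqref{N1} and \eqref{N2} it is therefore enough to write $y=y_\pm$ as a superposition of step functions, and to add up the $\ell^2L^2$ norms of their values.

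The formula $y(t)=\int1_{t>t'}y'(t')dt'$ gives the first bound in \eqref{N1}. For the second, let $\|F\|_{L^{4/3}L^1}=1$. As in \cite{CK}, take nested partitions of $\R$ into $2^n$ intervals carrying equal parts of $\int\|F\|_{L^1}^{4/3}dt$. Let $y_n$ equal, on each interval, the value of $y$ at its left end. Then $y_0=0$. By the dual of \eqref{str}, the $2^{n+1}$ values of $y_{n+1}-y_n$ have norm $\ls\la^{3/4}2^{-3n/4}$. Their $\ell^2$ norm is summable in $n$.

For \eqref{N2}, $y'$ has no time frequencies in $(-d,d)$. So we may choose $y$ with $\|y\|_{L^pL^2}\ls d^{-1}\|F\|_{L^pL^2}$. Let $y_n$ be the average of $y$ on the intervals of the grid $2^{-n}d^{-1}\mathbb Z$. By H\"older's inequality, the values of $y_0$ have $\ell^p$ norm at most $d^{1/p}\|y\|_{L^pL^2}$. Those of $y_{n+1}-y_n$ have $\ell^p$ norm $\ls(2^nd)^{1/p-1}\|F\|_{L^pL^2}$. Now use $\ell^p\subset\ell^2$ and sum.

For \eqref{N3} use \eqref{null}, and let $F_1=\psi(8(\tau-\tau_*)/\la)F$. This multiplier is a convolution in $s$, conjugated by the unitary group $e^{is\tau_*}$. So it is bounded on $L^1_sL^2_x$. Since $\Box=2i\sigma(\p_s-i\tau_*)$, a solution of $\Box U=F_1$ is
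\[
U=\int_\R1_{\{s>c\}}v_c\,dc,\qquad v_c=e^{i(s-c)\tau_*}(2i\sigma)^{-1}F_1(c,\cdot).
\]
On the spectrum of $F_1$ we have $||\xi|-|\tau_*||\le|\tau-\tau_*|\le\la/4$. Hence $v_c$ is a free wave of frequency $\la$. On the cone, $\xi_1=\sigma-\tau_*$ and $\p\xi_1/\p\sigma=\tau_*/\sigma$. Therefore
\[
\|v_c\|_*\approx\big\||\sigma\tau_*|^{-1/2}F_1(c,\cdot)\big\|_{L^2}\ls(\la d)^{-1/2}\|F_1(c,\cdot)\|_{L^2},
\]
which bounds $U$ in $\cA_\la$. Apply to $U$ a smooth multiplier that equals $1$ on the spectrum of $F_1$ and is supported in $\la/4\le|\xi|\le4\la$, $|\tau|\le8\la$. This gives a solution with the same bound in $\cF_\la$.

On the spectrum of $F-F_1$ we have $|q|\ge\la d/4$. This gives $m\gt d$ if $|\tau|\le4\la$; otherwise $m\gt|\sigma|\ge d$. For fixed $(\sigma,\xi_2)$, the variable $\tau$ ranges over an interval of length at most $4\la$. Bernstein's inequality in $s$ gives $\|F\|_{L^2}\ls\la^{1/2}\|F\|_{L^1_sL^2_x}$. So \eqref{N2} with $p=2$ bounds $F-F_1$.
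\end{proof}

The next lemma treats the wave emitted by the obstacle.

\begin{lemma}\label{lem:compact}
Let $\Box U=g$ and $U[0]=0$, where $g$ is supported in $1\le|x|\le2$. Then
\[
\|U\|_\bS\ls\|g\|_{L^2H^1}+\|U(\cdot,0)\|_{L^2(\R)}.
\]
\end{lemma}
\begin{proof}
A tilde denotes the Fourier transform in $t$.

\emph{Step 1.} Let $\|h\|_{L^2}=1$, with $\tilde h$ supported in $|x|\le2$, $\la/4\le|\tau|\le4\la$. Put $\kappa=\min\{1,\la\}$. We show that
\begin{equation}\label{emit}
\|P_\la h\|_{\cN_\la}\ls\kappa^{1/2}\la^{-1}.
\end{equation}
Let $E(y)=\frac i4H_0^{(1)}(|y|)$ and $\tilde W=E(|\tau|\cdot)*_x\tilde h$, so that $\Box W=h$. Take a finite smooth partition of unity $(b_j)$ on $\SS^1$ with small supports. Take $a_j\in C^\infty(\SS^1)$ equal to $1$ near ${\rm supp}\,b_j$ and to $0$ near $-{\rm supp}\,b_j$. With a large constant $C_0$, set
\begin{gather*}
K_j(y)=\frac i{4\pi}\int_{\SS^1}e^{iy\cdot\om}a_j(\om)d\om,\qquad\tilde v_j=K_j(|\tau|\cdot)*_x\tilde h,\\
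\theta_j=\chi(\kappa x/C_0)\,b_j(x/|x|),\qquad Y=W-\sum\theta_jv_j .
\end{gather*}
Each $\theta_j$ is a bounded multiple of a cutoff of type (iii). Each $v_j$ is a free wave of frequency $\la$. By \eqref{plane} and the trace theorem on circles,
\[
\|v_j\|_*^2\ls\la^{-1}\iint|\hat h(\tau,|\tau|\om)|^2d\om\,d\tau\ls\la^{-1}\w\la^{-1}\approx\kappa\la^{-2}.
\]
Thus $\|P_\la(\theta_jv_j)\|_{\cF_\la}\ls\kappa^{1/2}\la^{-1}$, and it remains to estimate $\Box P_\la Y$.

By stationary phase, $E(y)$ and $K_j(y)$ both equal $e^{i|y|+i\pi/4}(8\pi|y|)^{-1/2}+O(|y|^{-3/2})$ for large $y$ with direction near ${\rm supp}\,b_j$. So $|\tilde Y(\tau,x)|\ls(\la|x|)^{-3/2}\|\tilde h(\tau)\|_{L^2}$ for $|x|\ge2C_0/\kappa$. On $|x|\le2C_0/\kappa$, the $L^2$ norm of $v_j$ is $\ls\la^{-1}$ by \eqref{le}. The same holds for $W$: for $\la\le1$ because $E\in L^2_{\rm loc}$, and for $\la>1$ by the classical $O(|\tau|^{-1})$ bound for the cut-off free resolvent. Hence $\|Y\|_{L^2}\ls\la^{-1}$.

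Moreover $\|\Box P_\la Y\|_{L^2}\ls\kappa$. For $\la\le1$ this holds because $P_\la Y$ has spectrum in $|\zeta|\ls\la$. For $\la>1$ it follows from $\Box Y=h+\sum[\Delta,\theta_j]v_j$ and \eqref{le}, since $|\nabla\theta_j|+|\Delta\theta_j|\ls\w x^{-1}$. So the part of $\Box P_\la Y$ with $m\approx d$ has $L^2$ norm $\ls\min\{d,\kappa\}$. Summing \eqref{N2} over dyadic $d$ proves \eqref{emit}.

\emph{Step 2.} We may treat $t>0$ and $t<0$ separately, so let $g=0$ for $t<0$. Write $\mathcal L$ for the Laplace transform in $t$, and $\mathsf K_0$ for the modified Bessel function. Then $2\pi\mathcal LU(z,0)=\int\mathsf K_0(z|y|)\mathcal Lg(z,y)dy$ for ${\rm Re}\,z>0$. Also $\mathsf K_0(z|y|)=-\ln|z|+O(1)$ for $|z|\le2$ and $1\le|y|\le2$. Put $g_0(\tau)=\int\tilde g(\tau,y)dy$ and let ${\rm Re}\,z\to0$. We obtain
\begin{equation}\label{log}
\big\|g_0(\tau)\ln|\tau|\big\|_{L^2(|\tau|\le1)}\ls\|g\|_{L^2}+\|U(\cdot,0)\|_{L^2}.
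\end{equation}

\emph{Step 3.} Let $g^\la$ be the part of $g$ with $\la/4\le|\tau|\le4\la$. On the spectrum of $P_\la(g-g^\la)$ we have $m\gt\la+|\tau|$. Also $\hat g(\tau,\xi)=g_0(\tau)+O(|\xi|\|\tilde g(\tau)\|_{L^2})$. For $\la\le1$, \eqref{N2} and \eqref{emit} therefore give
\[
\la^{1/2}\|P_\la g\|_{\cN_\la}\ls\|g_0\|_{L^2(|\tau|\le\la/4)}+\la\|g\|_{L^2}+\sum_{\mu\ge\la}(\la/\mu)^{1/2}\|g^\mu\|_{L^2}.
\]
This is square summable over $\la\le1$; for the first term use \eqref{log}. For $\la>1$ we apply the same estimates to $\nabla g$:
\[
\la^2\|P_\la g\|_{\cN_\la}\ls\la\|P_\la\nabla g\|_{\cN_\la}\ls\|\nabla g^\la\|_{L^2}+\la^{-1/2}\|\nabla g\|_{L^2}.
\]
This is square summable too, and \eqref{energy} finishes the proof.
\end{proof}

\subsection{Estimates on the nonlinearity}

\begin{lemma}\label{lem:mult}
Let $\|u\|_{\cA_\mu}\le1$, $G\in X\cap L^2$ and $\cI=\|P_\nu(uG)\|_{\cN_\nu}$. Then
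\begin{align}
\cI&\ls\nu^{1/40}(\mu/\nu)^{1/2}\min\{\mu/\nu,\nu/\mu\}^{1/40}\|G\|_X,\label{Ma}\\
\cI&\ls(\mu/\nu)^{3/4}(\|G\|_X+\|G\|_{L^2})&&\text{if }\nu\ge1,\label{Mb}\\
\cI&\ls\mu^{3/4}\nu^{-1}(\nu^{1/8}\|G\|_X+\|G\|_{L^2})&&\text{if }\nu\ge1,\ \mu\ll\nu.\label{Mc}
\end{align}
\end{lemma}
\begin{proof}
For an atom, $uG=\sum v_j(\theta_jG)$. By Lemma \ref{lem:cutoff} and the Cauchy--Schwarz inequality, we may assume that $u$ is a free wave of frequency $\mu$ with $\|u\|_*\le1$. Let $\Lambda=\max\{\mu,\nu\}$. We may then restrict $\hat G$ to $|\xi|\ls\Lambda$, and to $|\xi|\approx\Lambda$ if $\mu\ll\nu$ or $\nu\ll\mu$.

Let $G_D$ be the part of $G$ with $D\le|q|<2D$, and let $\Pi_D$ have symbol $\psi(100q/D)$. We write $P_\nu(uG)=F^0+\sum_{D<\nu^2}F^1_D+\sum_DF^2_D$, where
\begin{gather*}
F^0=(1-\Pi_{\nu^2})P_\nu(uG),\qquad F^1_D=(\Pi_{\nu^2}-\Pi_D)P_\nu(uG_D),\\
F^2_D=\Pi_{\min\{D,\nu^2\}}P_\nu(uG_D).
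\end{gather*}

\emph{The term $F^0$.} Here $m\gt\nu$. By \eqref{N2} and Bernstein's inequality,
\[
\|F^0\|_{\cN_\nu}\ls\nu^{-3/2}\min\{\mu,\nu\}\|G\|_{L^2}.
\]
This is enough for \eqref{Mb} and \eqref{Mc}. The part of $F^0$ with $m\approx d$ has $|\zeta|\ls d$. Since $u$ has spectrum on the cone, it involves only the part of $G$ with $m\ls d$. Summing over dyadic $d\gt\nu$, we find
\begin{align*}
\|F^0\|_{\cN_\nu}&\ls\sum_d\nu^{-1}d^{-1/2}\min\{\mu,\nu\}\Lambda^{1/8}d^{2/5}\|G\|_X\\
&\ls\nu^{1/40}\min\{\mu/\nu,(\mu/\nu)^{1/8}\}\|G\|_X,
\end{align*}
which is enough for \eqref{Ma}.

\emph{The terms $F^1_D$.} For $D\le\nu^2$ and $\nu/2\le|\xi|\le2\nu$, the operator $\Pi_D$ is a convolution in $t$. Its kernel is $O(d\w{dt}^{-2})$ with $d=D/\nu$, uniformly in $\xi$. So it is bounded on $L^{4/3}L^2$. Also $m\gt D/\nu$ on the spectrum of $F^1_D$. By \eqref{N2} with $p=4/3$ and the $L^4L^\infty$ bound in \eqref{str},
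\begin{equation}\label{F1}
\|F^1_D\|_{\cN_\nu}\ls(\mu/\nu)^{3/4}D^{-1/4}\|G_D\|_{L^2}.
\end{equation}

\emph{The terms $F^2_D$.} Insert \eqref{plane}. Multiplication by $f_\om(t-x\cdot\om)$ shifts $\zeta$ by $\rho(1,-\om)$ with $|\rho|\approx\mu$. This preserves $\sigma_\om$ and changes $q$ by $2\rho\sigma_\om$. Hence only the part $G_{D,\om}$ of $G_D$ with $|\sigma_\om|\approx D/\mu$ contributes. The output has $|\zeta|\ls\nu$, so $F^2_D=0$ unless $D\ls\mu\nu$.

By \eqref{null}, on $|\sigma_\om|\approx D/\mu$ any $\Pi_{D'}$ is a convolution in $s$ with kernel $O(l\w{ls}^{-2})$, where $l=D'\mu/D$. So it is bounded on $L^1_sL^2_x$, and \eqref{N3} gives
\begin{equation}\label{F2a}
\|F^2_D\|_{\cN_\nu}\ls(\nu D/\mu)^{-1/2}\int_{\SS^1}\|f_\om\|_{L^2}\|G_{D,\om}\|_{L^2}\,d\om .
\end{equation}
For fixed $\zeta$ and $d>0$ we have
\[
|\{\om:|\sigma_\om|\le d\}|\ls\min\{(d/|\zeta|)^{1/2},\ d|q|^{-1/2}\}.
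\]
The first bound follows from $\sigma_\om=\tau+|\xi|\cos\vartheta$. It implies the second if $d|\zeta|\ge|q|/10$. Otherwise $(\p_\vartheta\sigma_\om)^2=-q+2\tau\sigma_\om-\sigma_\om^2\approx|q|$ on the set, and the second bound follows again.

So each $\zeta$ lies in the spectrum of $G_{D,\om}$ for a set of $\om$ of measure $\ls D^{1/2}(\mu\Lambda)^{-1/2}$. By \eqref{plane} and the Cauchy--Schwarz inequality, \eqref{F2a} becomes
\begin{equation}\label{F2}
\|F^2_D\|_{\cN_\nu}\ls\mu^{3/4}\nu^{-1/2}\Lambda^{-1/4}D^{-1/4}\|G_D\|_{L^2}.
\end{equation}
The right side is at most that of \eqref{F1}.

\emph{Summation in $D$.} Since $m,|\xi|\ls|\zeta|$ and $|q|\approx m|\zeta|$, we have $\|G_D\|_{L^2}\ls D^{21/80}\|G\|_X$. Summing over $D\ls\nu^2$ gives \eqref{Ma} for $\mu\ls\nu$. Using this bound for $D\le1$, and $\|G\|_{L^2}$ for $D>1$, gives \eqref{Mb}.

If $\mu\ll\nu$ or $\nu\ll\mu$, we also have $\|G_D\|_{L^2}\ls\Lambda^{1/8}(D/\Lambda)^{2/5}\|G\|_X$. Using this for $D\le\nu$, and $\|G\|_{L^2}$ for $D>\nu$, gives \eqref{Mc}. For $\nu\ll\mu$, sum \eqref{F1} over $D<\nu^2$ and \eqref{F2} over $D\ls\mu\nu$. The result is $\ls\nu^{1/40}[(\mu/\nu)^{19/40}+(\mu/\nu)^{3/8}]\|G\|_X$, which completes \eqref{Ma}.
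\end{proof}

In the next two proofs, $c_\la$ denotes the sum of $(\la^{1/2}+\la^2)\|P_\la\cdot\|_{\cF_\la}$ over the normalized functions involved, so that $\sum c_\la^2\ls1$.

\begin{lemma}\label{lem:bil}
If $\|v\|_\bS,\|w\|_\bS\le1$ and $G=\Box(vw)$, then
\[
\|G\|_{L^2H^1}+\|\w\nabla^{9/8}G\|_X+\|Q_0(v,w)\|_{L^2H^1}\ls1 .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be one of $v\p w$, $w\p v$, $\p v\p w$. Consider the piece of $\w\nabla^{9/8}\Phi$ in which the two factors have frequencies $\mu\le\la$. By \eqref{bil}, its $X^{-1/8,1/3}$ norm is
\[
\ls\frac{\w\la^{9/8}\,\la\w\mu\,\mu^{5/6}\la^{-1/8}\,c_\mu c_\la}{(\mu^{1/2}+\mu^2)(\la^{1/2}+\la^2)}\ls\min\{\mu^{1/3},\mu^{-1/6}\}\min\{\la^{3/8},1\}\,c_\la .
\]
Summing, with orthogonality in $\la$ when $\mu\ll\la$, gives
\begin{equation}\label{Phi}
\|\w\nabla^{9/8}\Phi\|_{X^{-1/8,1/3}}\ls1 .
\end{equation}
The two norms of $G$ have Fourier weights at most $\w\xi^{9/8}|\xi|^{-1/8}(1+m^{-2/5})$. On $m\le1$ we use $|\hat G|\ls m|\widehat{\p(vw)}|$ and \eqref{Phi}. On $m\ge1$ we use
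\begin{equation}\label{Q0}
G=2Q_0(v,w)+v\Box w+w\Box v .
\end{equation}
There \eqref{Phi} bounds the first term. By \eqref{emb}, the other two are bounded in $L^2(H^1\cap L^{4/3})$, and $L^{4/3}\subset\dot H^{-1/2}$. The bound for $Q_0(v,w)$ now follows from \eqref{Q0}.
\end{proof}

\begin{lemma}\label{lem:NL}
Suppose that only $Q_0$ occurs in $F$. If $\|U\|_\bS,\|V\|_\bS\le\varrho\le1$, then $\|F(U)-F(V)\|_\bN\ls\varrho^2\|U-V\|_\bS$.
\end{lemma}
\begin{proof}
By Taylor's formula and \eqref{Q0}, $F(U)-F(V)$ is a finite linear combination of terms
\begin{equation}\label{types}
uG\ \text{ with }G=\Box(vw),\qquad\quad BuvH\ \text{ with }H=\Box w\text{ or }Q_0(w,w').
\end{equation}
Here $B$ is a smooth function of $(U,V)$. One of $u,v,w,w'$ is a component of $U-V$, and the others are components of $U$ or $V$. We normalize these factors in $\bS$ and show that both terms are $O(1)$ in $\bN$. The $L^2H^1$ bounds follow from \eqref{emb} and Lemma \ref{lem:bil}.

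For $uG$, \eqref{Ma} gives $\nu^{1/2}\|P_\nu(uG)\|_{\cN_\nu}\ls\nu^{1/40}$, which is summable over $\nu\le1$. Let $\nu>1$. When $\mu\ll\nu$, only the part $G^{(\nu)}$ of $G$ with $|\xi|\approx\nu$ contributes to $P_\nu(GP_\mu u)$. So \eqref{Mb} and \eqref{Mc} give
\[
\nu^2\|P_\nu(uG)\|_{\cN_\nu}\ls\nu^{9/8}\|G^{(\nu)}\|_X+\nu\|G^{(\nu)}\|_{L^2}+\sum_{\mu\gt\nu}(\nu/\mu)^{5/4}c_\mu .
\]
This is square summable by Lemma \ref{lem:bil}.

By \eqref{emb}, $\|BuvH\|_{L^1H^1}\ls1$. With \eqref{N1} and Minkowski's inequality, this handles $\nu>1$. For $\nu\le1$, split $BuvH$ pointwise according to
\[
|BuvH|\ls\sum_{f\in\{u,v\}}\big(|P_{\le\nu}f|^2+|P_{>\nu}f|^2\big)|H| .
\]
Put the first part in $L^1L^2$, using $P_{\le\nu}f\in L^4L^\infty$. Put the second in $L^{4/3}L^1$, using $P_{>\nu}f\in L^8L^4$. Then \eqref{str} and \eqref{N1} give
\[
\nu^{1/2}\|P_\nu(BuvH)\|_{\cN_\nu}\ls\Big(\sum_\mu\min\{\mu/\nu,\nu/\mu\}^{1/8}c_\mu\Big)^2,
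\]
which is summable in $\nu$.
\end{proof}

\section{Estimates in the exterior domain and proof of Theorem \ref{thm1}}

\subsection{The linear estimate}

Let $\bS(\cK)$ be the Banach space of functions on $\R\times\cK$ that vanish on $\p\cK$, with norm
\[
\|u\|_{\bS(\cK)}=\|\chi u\|_\bS+\|u[\cdot]\|_{(L^2\cap L^\infty)\cH(\cK_2)}+\|\p u\|_{L^4L^\infty(\cK_2)}+\|\p u\|_{L^\infty H^1(\cK)}.
\]

\begin{lemma}\label{lem:ext}
Let $\Box u=F_1+F_2$, $u|_{\p\cK}=0$ and $u[0]\in(H^2\cap H_0^1)\times H_0^1$. Suppose that $F_1$ is supported in $|x|\ge1$, and that $F_2\in L^2H_0^1(\cK)$ is supported in $|x|\le2$. Then
\[
\|u\|_{\bS(\cK)}\ls J:=\|u[0]\|_\cH+\|\p_tu(0)\|_{L^{4/3}}+\|F_1\|_\bN+\|F_2\|_{L^2H^1}.
\]
\end{lemma}
\begin{proof}
Let $\Box V=F_1$ on $\R^{1+2}$, with $V[0]=\chi u[0]$. By \eqref{energy} and $L^{4/3}\subset\dot H^{-1/2}$, we have $\|V\|_\bS\ls J$. We also have
\begin{equation}\label{Vloc}
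\|V[\cdot]\|_{L^2\cH(|x|<4)}\ls J .
\end{equation}
To see this for the frequencies $\la>1$, multiply by a Schwartz function of $x$ that is at least $1$ on $|x|\le4$ and has spectrum in $|\xi|\le1/4$. Then use \eqref{le} and orthogonality. For $\la\le1$, the free wave with data $V[0]$ is handled by \eqref{plane}. The remaining part is handled by \eqref{le}, \eqref{energy} and the $\ell^1$ sum in the norm of $\bN$.

The function $w=u-\chi_0V$ solves the Dirichlet problem with data $(1-\chi)u[0]$ and source $F_2+[\Delta,\chi_0]V$. Both are supported in $|x|\le2$, and the source is $O(J)$ in $L^2H_0^1$. Since $\gamma\in L^1(\R)$, Lemma \ref{lem:LED}, Duhamel's formula and Young's inequality bound $w[\cdot]$ in $L^2\cH(\cK_4)$. With \eqref{Vloc},
\begin{equation}\label{uloc}
\|u[\cdot]\|_{L^2\cH(\cK_4)}\ls J .
\end{equation}
Next, $U=\chi u-V$ has zero data, $U(t,0)=-V(t,0)$, and
\begin{equation}\label{g}
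\Box U=g:=(\chi-1)F_1+\chi F_2-[\Delta,\chi]u .
\end{equation}
This source is supported in $1\le|x|\le2$. So Lemma \ref{lem:compact}, \eqref{Vloc} and \eqref{uloc} give $\|\chi u\|_\bS\ls J$.

Finally, for $n\in\mathbb Z$ consider $\psi(t-n)(1-\chi_{[3,7/2]}(|x|))u$. It solves the Dirichlet problem on $\cK_4$ with zero data at $t=n-2$. By \eqref{uloc}, its source $f_n\in L^2H_0^1$ satisfies $\sum_n\|f_n\|_{L^2H^1}^2\ls J^2$. The energy inequality, Lemma \ref{lem:BSS} and Duhamel's formula give
\[
\|u[\cdot]\|_{L^\infty([n,n+1],\cH(\cK_3))}+\|\p u\|_{L^4([n,n+1],L^\infty(\cK_3))}\ls\|f_n\|_{L^2H^1}.
\]
Together with \eqref{emb}, this bounds the remaining terms of the norm.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $u\in\bS(\cK)$, let $\mathcal Tu$ solve the linear Dirichlet problem with source $F(u)$ and data $(\ve u_0,\ve u_1)$. Put $F_1(u)=F(\chi u)$ and $F_2(u)=F(u)-F(\chi u)$. They have the supports required in Lemma \ref{lem:ext}. Also $F_2(u)$ vanishes on $\p\cK$, because the coefficients vanish at $u=0$.

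On $\cK_2$, the norm of $\bS(\cK)$ controls $u$ in $L^\infty L^\infty$, $(u,\p u)$ in $L^4L^\infty\cap L^\infty L^2$, and $\nabla\p u$ in $L^4L^2$. So on the ball of radius $\varrho\le1$, H\"older's inequality gives
\[
\|F_2(u)-F_2(v)\|_{L^2H^1}\ls\varrho^2\|u-v\|_{\bS(\cK)}.
\]
Lemmas \ref{lem:NL} and \ref{lem:ext} now yield
\[
\|\mathcal Tu\|_{\bS(\cK)}\le C(\ve+\varrho^3),\qquad\|\mathcal Tu-\mathcal Tv\|_{\bS(\cK)}\le C\varrho^2\|u-v\|_{\bS(\cK)}.
\]
With $\varrho=2C\ve$ and $\ve$ small, there is a fixed point $u$. It satisfies \eqref{bounds}, and it has the stated continuity because $F(u)\in L^2H_0^1$. Uniqueness follows from Gronwall's lemma, since on bounded time intervals
\[
\|F(u)-F(v)\|_{L^2_x}\ls(1+\|(\p u,\p v)\|^2_{L^\infty_x})\|(u-v)[t]\|_{H^1\times L^2}.
\]

It remains to prove \eqref{scatter}, say for $t\to+\infty$. Both $\|\p u(t)\|^2_{L^2(\cK_2)}$ and its derivative are integrable, so it tends to $0$. By Poincar\'e's inequality, it suffices to show that $\chi u$ scatters. By Duhamel's formula, this follows if
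\[
\int_T^{T'}\!\!\int z\,\Box(\chi u)\,dx\,dt\to0\qquad(T'>T\to\infty),
\]
uniformly over free waves $z$ with $\|z\|_*\le1$.

Now $\Box(\chi u)$ is the sum of $g$ from \eqref{g} and terms as in \eqref{types}. For $g$ we use \eqref{le}, and $BuvH$ lies in $L^1L^2$. Consider a term $fG$, where $f$ is a component of $\chi u$. By \eqref{bil} and orthogonality,
\[
\|fz\|_{X^{0,1/3}}\ls\sum_\mu\mu^{5/6}\|P_\mu f\|_{\cF_\mu}\ls\ve .
\]
By Lemma \ref{lem:bil}, $G\in L^2\cap X^{0,-1/3}$. Test functions are dense in this space, and by Lemma \ref{lem:cutoff} the cutoffs $1_{[T,T']}(t)$ are uniformly bounded on it. Hence $1_{[T,T']}G\to0$ in $X^{0,-1/3}$, which finishes the proof.
\end{proof}

\section{Pointwise estimates and proof of Theorem \ref{thm2}}

In this section $t\ge0$, $\tau_\pm=\w{t\pm r}$ and $\delta=1/50$.

\subsection{Two linear estimates}

\begin{lemma}\label{lem:pw}
Let $\Gamma$ be $\gamma$ or $\w\cdot^{-1-\delta}$. Let $\Box v=H$ on $[0,T_0]\times\R^2$ with $v[0]=0$. Suppose that $H$ is supported in $r\le t+M_0$ and $|H|+|\nabla H|\le\w x^{-2-\delta}\Gamma(t-r)$. Then
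\[
|v|\ls(\tau_+\tau_-)^{-1/2},\qquad|\p v|\ls\w x^{-1/2}\Gamma(t-r).
\]
The first bound does not use the assumption on $\nabla H$.
\end{lemma}
\begin{proof}
Let $\phi$ be supported in the unit disc about $y$. By Poisson's formula, the derivatives of order $j=0,1$ of the free wave with data $(0,\phi)$ are $O(\|\phi\|_{C^j}\w t^{-1/2}\w{t-|x-y|}^{-1/2-j})$. A partition of unity and Duhamel's formula give
\[
|\p^jv(t,x)|\ls\iint\w{t-s}^{-1/2}\w{t-s-|x-y|}^{-1/2-j}\w y^{-2-\delta}\Gamma(s-|y|)\,dy\,ds .
\]
The integral is over $0\le s\le t$, $|x-y|\le t-s+1$, $|y|\le s+M_0+1$.

Put $y=\rho\om$, $s=\rho+c$, $T=t+2-c$ and $e=T-\rho-|x-y|$. Then $T-r\ge e\ge1$, and
\[
Q:=(T-\rho)^2-|x-y|^2=(T^2-r^2)\Big(1-\frac\rho{\rho_*}\Big),\qquad\rho_*=\frac{T^2-r^2}{2(T-x\cdot\om)}\ge\frac{T-r}2 .
\]
The kernel is comparable to $Q^{-1/2}e^{-j}$, and $e\ge Q/(2T)\ge(T-r)(1-\rho/\rho_*)/2$. Splitting at $\rho=\rho_*/2$, we get
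\[
\int Q^{-1/2}e^{-j}\w\rho^{-1-\delta}d\rho\ls(T^2-r^2)^{-1/2}\big[(T-r)^{-j}+(T-r)^{-j/2-\delta}\big].
\]
Therefore, with $-M_0-1\le c\le t-r+1$,
\[
|v|\ls\int(T^2-r^2)^{-1/2}\Gamma(c)\,dc,\qquad|\p v|\ls\w x^{-1/2}\int(T-r)^{-1-\delta}\Gamma(c)\,dc .
\]
For $c\le(t-r)/2$, use $T\pm r\approx\tau_\pm$ and $\Gamma\in L^1$. For the other $c$, use $\Gamma(c)\ls\Gamma(t-r)$ and
\[
\int(T^2-r^2)^{-1/2}dc\ls(\tau_-/\tau_+)^{1/2}\ln(1+\tau_-).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pwext}
Let $T_0\ge1$, and let $u\in\bigcap_jC^j([0,T_0],H^{2N+1-j}(\cK))$ vanish on $\p\cK$, for $t\le1/2$, and for $r\ge t+M_0$. Suppose that $f=\Box u$ satisfies
\[
|Z^af|\le\w x^{-2-2\delta}\tau_-^{-1-2\delta},\qquad|a|\le k+6 .
\]
Then \eqref{decay} holds on $[0,T_0]$ with $\ve=1$ and constants independent of $T_0$.
\end{lemma}
\begin{proof}
Fix $\varphi\in C_c^\infty(\{1/2<t<1,\ 1<r<2\})$ with integral $1$. Put
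\[
H=\chi f-\varphi\int_0^{T_0}\!\!\int\chi f\,dx\,dt,
\]
and let $\Box v=H$ in the whole plane, with $v[0]=0$. We claim that for each $R$,
\begin{equation}\label{vloc}
|\p^av|\le C_R\w t^{-1-\delta}\qquad\text{for }r\le R,\ |a|\le k+6 .
\end{equation}
For $a\ne0$ this follows from Lemma \ref{lem:pw}. It then suffices to consider, for $t\ge8M_0$,
\[
2\pi v(t,0)=\iint_{|y|<t-s}\big((t-s)^2-|y|^2\big)^{-1/2}H(s,y)\,dy\,ds .
\]
We have $|H|\ls\w s^{-\delta}\w y^{-2-\delta}\w{s-|y|}^{-1-\delta}$. So by Lemma \ref{lem:pw}, the region $s\ge t/4$ contributes $O(t^{-1-\delta})$. For $s\le t/4$ the kernel is $t^{-1}+O(\w st^{-2})$. Since $H$ has integral zero over $[0,T_0]\times\R^2$, we have $\iint_{s\le t/4}H=O(t^{-\delta})$. Also $\iint_{s\le t/4}\w s|H|\ls t^{1-\delta}$. This proves \eqref{vloc}.

The function $w=u-\chi_0v$ solves the Dirichlet problem with source $f-H+[\Delta,\chi_0]v$. This source is supported in $r\le2$, and its derivatives of order at most $k+5$ are $O(\w t^{-1-\delta})$. Apply Lemma \ref{lem:LED} and Duhamel's formula to $\p_t^jw$, $j\le k+5$, noting that $\gamma*\w\cdot^{-1-\delta}\ls\gamma$. Elliptic regularity and \eqref{vloc} then give \eqref{dd} for $|a|\le k+6$.

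In particular $|\p^au|\ls\gamma(t)$ on $\cK_2$ for $|a|\le k+4$. So Lemma \ref{lem:pw} with $\Gamma=\gamma$ applies to $\Box Z^a(\chi u)=Z^a(\chi f-[\Delta,\chi]u)$ for $|a|\le k+2$. This gives \eqref{da} and \eqref{dc} for $|a|\le k+2$.

For $r\le2+t/2$, \eqref{db} follows from \eqref{da}. For $r\ge2+t/2$ and $z=Z^au$ with $|a|\le k$, we integrate
\[
(\p_t-\p_r)(\p_t+\p_r)(r^{1/2}z)=r^{1/2}Z^af+r^{-3/2}(\Omega^2+1/4)z
\]
along $t+r={\rm const}$, starting at $t=0$. This gives $|(\p_t+\p_r)(r^{1/2}z)|\ls\tau_+^{-3/2}$. With \eqref{dc} we obtain $|\bar\p z|\ls|(\p_t+\p_r)z|+r^{-1}|\Omega z|\ls\tau_+^{-3/2}$.
\end{proof}

\subsection{Bootstrap assumptions and energy estimates}

By the standard local theory, for small $\ve$ the solution exists and is $O(\ve)$ on $[0,1]$. It vanishes for $r\ge t+M_0$, and it continues as long as its $H^{2N+1}\times H^{2N}$ norm stays bounded. We assume that on some $[0,T_0]$ with $T_0\ge1$,
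\begin{equation}\label{BA}
\text{\eqref{da}--\eqref{dc} hold with $C\ve$ replaced by a small number $\ve_1\ge\ve$.}
\end{equation}

\begin{lemma}\label{lem:F}
Under \eqref{BA}, $|Z^aF(u)|\ls\ve_1^3\w x^{-2-2\delta}\tau_-^{-1-2\delta}$ for $|a|\le k+6$.
\end{lemma}
\begin{proof}
The fields $Z$ preserve the span of the null forms, and $|\cQ(f,g)|\ls|\bar\p f||\p g|+|\p f||\bar\p g|$; see \cite[Section 2.1]{HYY}. So $Z^aF$ is a combination of terms $Z^b(A(u))\cQ(Z^cu,Z^du)$ with $|b|+|c|+|d|\le|a|$, where $A$ is one of the coefficients. By \eqref{BA},
\begin{equation}\label{Flow}
|Z^aF|\ls\ve_1^3\w x^{-1}\tau_+^{-3/2}\tau_-^{-3/2},\qquad|a|\le k .
\end{equation}
We also have
\begin{equation}\label{Ftop}
|Z^aF|\ls\ve_1^2\tau_+^{-1}\tau_-^{-1}\sum_{|a'|\le|a|}|\p Z^{a'}u|,\qquad|a|\le2N .
\end{equation}
To see this, note that $k\ge N$. If $|b|\le N$, use \eqref{dc} for the first factor, \eqref{da} for the lower order factor in $\cQ$, and $\w x\tau_-\gt\tau_+$. If $|b|>N$, then $|\cQ|\ls\ve_1^2\w x^{-1}\tau_+^{-1}\tau_-^{-1}$, and we use $|Zf|\ls\w x|\p f|$ in the first factor. The same proof gives \eqref{Ftop} with $Z$ restricted to $\{\p_t\}$, or to $\{\p\}$, on both sides.

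The functions $\p_t^ju$ vanish on $\p\cK$. So the energy inequality, \eqref{Ftop} and Gronwall's lemma give $\sum_{j\le2N}\|\p\p_t^ju(t)\|_{L^2}\ls\ve\w t^{0.01}$. Next use $\Delta u=\p_t^2u-F$ and the Dirichlet estimate $\|\nabla f\|_{H^{j+1}(\cK)}\ls\|\Delta f\|_{H^j}+\|\nabla f\|_{L^2}$ inductively. Absorbing the terms with $F$ by \eqref{Ftop}, we get
\[
\sum_{|a|\le2N}\|\p\p^au(t)\|_{L^2}\ls\ve\w t^{0.01}.
\]
For $|a|\le2N$ we have $\Box(\chi Z^au)=\chi Z^aF-[\Delta,\chi]Z^au$. The last term is supported in $r\le2$. By the previous bound and Poincar\'e's inequality, it is $O(\ve\w t^{0.51})$ in $L^2([0,t]\times\R^2)$. By the dual of \eqref{le}, its contribution to the energy norm has the same size. Thus $\mathcal E(t)=\sum_{|a|\le2N}\|\p Z^au(t)\|_{L^2}$ satisfies
\[
\mathcal E(t)\ls\ve\w t^{0.51}+\ve_1^2\int_0^t\w s^{-1}\mathcal E(s)\,ds,\qquad\text{and so}\qquad\mathcal E(t)\ls\ve\w t^{0.51}.
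\]
The inequality $\w x^{1/2}|f|\ls\sum_{|a|\le2}\|Z^af\|_{L^2(\cK)}$ of \cite[Lemma 3.1]{Kubo} and \eqref{Ftop} now give
\begin{equation}\label{Fhigh}
|Z^aF|\ls\ve_1^3\w x^{-1/2}\tau_+^{-0.49}\tau_-^{-1},\qquad|a|\le2N-2=k+20 .
\end{equation}

We interpolate between \eqref{Flow} and \eqref{Fhigh} by $\|f\|_{C^{k+6}}\ls\|f\|_{C^k}^{0.7}\|f\|_{C^{k+20}}^{0.3}$. We do this on the product of a unit time interval with $\cK_2$, or with $[n,n+1]\times\SS^1$, $n\ge1$, in polar coordinates. On each such set the weights are comparable to constants, and the $C^j$ norm is uniformly equivalent to $\sup\sum_{|a|\le j}|Z^af|$. Hence for $|a|\le k+6$,
\[
|Z^aF|\ls\ve_1^3\w x^{-0.85}\tau_+^{-1.197}\tau_-^{-1.35}\le\ve_1^3\w x^{-2.047}\tau_-^{-1.35}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume \eqref{BA}, and apply Lemma \ref{lem:pwext} to $\chi_{[1/2,1]}(t)u$. Its source is the sum of $\chi_{[1/2,1]}(t)F(u)$, which is bounded by Lemma \ref{lem:F}, and a compactly supported term that is $O(\ve)$ in $C^{k+6}$. Together with the local bounds on $[0,1]$, this gives \eqref{da}--\eqref{dc} on $[0,T_0]$ with constant $C_1(\ve+\ve_1^3)$. It also gives \eqref{dd} with constant $C_R(\ve+\ve_1^3)$. These constants do not depend on $T_0$.

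Enlarge $C_1$ so that \eqref{da}--\eqref{dc} hold on $[0,1]$ with constant $C_1\ve$, and take $\ve_1=4C_1\ve$. For small $\ve$ we have $C_1(\ve+\ve_1^3)\le\ve_1/2$. By continuity, \eqref{BA} holds on the whole interval of existence. The energy bounds in the proof of Lemma \ref{lem:F} show that this interval is $[0,\infty)$, and \eqref{decay} follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BSS} M. Blair, H. Smith, C. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1817--1829.
\bibitem{Burq} N. Burq, Global Strichartz estimates for nontrapping geometries: about an article by H. Smith and C. Sogge, Comm. PDE 28 (2003), 1675--1683.
\bibitem{CH} T. Candy, S. Herr, On the division problem for the wave maps equation, Ann. PDE 4 (2018), Paper 17.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
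\bibitem{DHY} B. Ding, F. Hou, H. Yin, The sharp lifespan of small data smooth solutions to 2-D quadratic quasilinear wave equations in exterior domains, arXiv:2606.13996.
\bibitem{FK} D. Foschi, S. Klainerman, Bilinear space-time estimates for homogeneous wave equations, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 211--274.
\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. Smith, C. Sogge, Y. Zhou, On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles, Trans. Amer. Math. Soc. 362 (2010), 2789--2809.
\bibitem{HY26} F. Hou, H. Yin, Almost global solutions of 2-D quadratic quasilinear wave equations in exterior domains without the second null condition, arXiv:2611.01471.
\bibitem{HYY24} F. Hou, H. Yin, M. Yuan, Global smooth solutions of 2-D quadratic quasilinear wave equations with null conditions in exterior domains, arXiv:2411.06984.
\bibitem{HYY} F. Hou, H. Yin, M. Yuan, Global existence for 2-D wave maps equation in exterior domains, arXiv:2501.18646.
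\bibitem{HYY26} F. Hou, H. Yin, M. Yuan, Long time smooth solutions of 2-D quadratic quasilinear wave equations in exterior domains with Neumann boundary conditions, arXiv:2602.14019.
\bibitem{KeelTao} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KT} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{Kubo} H. Kubo, Global existence for exterior problems of semilinear wave equations with the null condition in 2D, Evol. Equ. Control Theory 2 (2013), 319--335.
\bibitem{MS} R. Melrose, J. Sj\"ostrand, Singularities of boundary value problems I, II, Comm. Pure Appl. Math. 31 (1978), 593--617; 35 (1982), 129--168.
\bibitem{SS} H. Smith, C. Sogge, Global Strichartz estimates for nontrapping perturbations of the Laplacian, Comm. PDE 25 (2000), 2171--2183.
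\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Tao} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001), 443--544.
\bibitem{Tataru} D. Tataru, On global existence and scattering for the wave maps equation, Amer. J. Math. 123 (2001), 37--77.
\bibitem{V} B. R. Vainberg, On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems, Russian Math. Surveys 30 (1975), no. 2, 1--58.
\bibitem{Wong} W. W. Y. Wong, Small data global existence and decay for two dimensional wave maps, arXiv:1712.07684.
\end{thebibliography}

\end{document}
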